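\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cascade}{\mathcal{I}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\highdeg}{\mathsf{highdeg}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\HDestimate}{\widehat{\mathrm{HD}}}
\newcommand{\hatdeg}{\widehat{\deg}}
\newcommand{\TV}{\mathrm{TV}}

\title{Finding Super-spreaders with Kolmogorov's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

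\begin{document}

\maketitle

\begin{abstract}
An epidemic spreads several times over an unknown $n$-vertex graph, and we see only when each vertex is infected. Mossel and Sridhar proved that super-spreaders of degree at least $n^\alpha$, $\alpha > 3/4$, can be identified from $K > 1/(\alpha - 3/4)$ such cascades. We give a short, self-contained proof of this theorem, in which four cascades suffice for every $\alpha > 3/4$. Its only concentration step is one use of Kolmogorov's maximal inequality for a sum of i.i.d.\ exponentials. We also give a short proof of their companion result, that order $\log n / \log\log n$ cascades are necessary when $\alpha < 1/2$, with a constant five times larger.
\end{abstract}

\section{Introduction}

When a disease or a rumor moves through a network, it is often easier to record when individuals were reached than who reached them. The list of these times is called a \emph{cascade trace}. Reconstructing a bounded-degree network on $n$ vertices takes order $\log n$ traces \cite{NS12, ACKP13}. Mossel and Sridhar \cite{MS24} discovered that its super-spreaders are much cheaper to find. If a few vertices have degree at least $n^\alpha$ with $\alpha > 3/4$, and the others have degree $n^{o(1)}$, then a constant number of traces identifies the former exactly.

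Their estimator is easy to describe. The infection of a super-spreader puts a corner in the curve that counts infections, and a second difference detects the corner. The analysis is much longer than this description, because it controls the fluctuations of the curve separately in each of polynomially many short time windows. This suggests the following question.
\begin{center}
\emph{Can a single estimate on the whole infection curve \\ replace the window-by-window analysis?}
\end{center}
We show that it can, for exactly the range $\alpha > 3/4$.

\subsection{Summary of contributions}

Our main contribution is a simpler proof of the main theorem of \cite{MS24}. Measured against its own integrated rate, the infection curve is a random walk with $n-1$ i.i.d.\ steps. Kolmogorov's inequality therefore keeps it within $\sqrt n \log n$ of that integrated rate at all times. The second difference of the integrated rate has an exact formula, so the error analysis of the estimator becomes deterministic. Two further lemmas, of one paragraph each, complete the proof.

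The argument in \cite{MS24} uses Freedman's inequality for continuous-time martingales, a Poisson domination lemma, a union bound over a grid of $n^7$ times, an upper bound on the rate at which a super-spreader can be infected, and a proof that super-spreaders are infected at well-separated times. We need none of these steps.

We also reprove the second main result of \cite{MS24}, a lower bound for $\alpha < 1/2$. The original proof attaches long paths to a tree and bounds a likelihood ratio through estimates on Gamma variables and Hoeffding's inequality. We average over the location of the super-spreader first, after which a one-line inequality does this work.

\subsection{Related Work}

The closest work is \cite{MS24}, and we take several ideas from it. These are the estimator (we change only its window length), the formula \eqref{eq:jump} for the jumps of the infection rate, and the removal of false positives by intersecting independent traces. The stopping time in Lemma \ref{lemma:jumps} is also theirs. So is the plan of the lower bound, which attaches leaves at random and bounds a $\chi^2$ divergence between sparse mixtures, following Cai and Wu \cite{CW14}. We do not use any result of \cite{MS24} in our proofs.

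Brandenberger, Mossel and Sridhar \cite{BMS25} later reached the sharp threshold $\alpha > 1/2$, and studied how many traces exact estimation requires. They develop a general theory of abrupt changes in point processes, based on local polynomial approximation and discrete derivatives of high order, and then apply it to epidemics. Their range of $\alpha$ is wider than ours. The point of Theorem \ref{thm:main} is its proof, and we claim no record for its parameters. Sridhar and Ghosh \cite{SG26} treat epidemics with re-infection. Dreveton, M\"urmann and Thiran \cite{DMT26} recover a planted dense subgraph from one cascade. Like us, they start from the fact that the gaps between infections are exponential with rate proportional to the current cut.

Our tools are classical. Comparing a Markov chain with its integrated drift through an $L^2$ maximal inequality is the standard route to fluid limits \cite{DN08}. Conditioning on all edge weights away from one vertex, as in Lemma \ref{lemma:separation}, is a routine device in first passage percolation. The integral of a pointwise maximum of densities, which appears in Lemma \ref{lemma:tv}, is Shtarkov's sum from universal coding \cite{Sht87}. Its logarithm is also known as maximal leakage \cite{IWK20}.

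\subsection{Definitions and Main Results}

\paragraph{Notation.}
For a graph $G = (V,E)$ with $n$ vertices and a set $S \subseteq V$, let $\cut(S)$ be the number of edges with exactly one endpoint in $S$. We write $x_+ := \max\{x, 0\}$. Limits are taken as $n \to \infty$, and inequalities between functions of $n$ are asserted for large $n$. All estimates are uniform over the graph and the sources.

\paragraph{The Susceptible-Infected process.}
Fix $\lambda > 0$. The infected set $\cascade(t)$ is a Markov chain that starts from a single \emph{source} at time $0$. Each edge with exactly one infected endpoint infects its other endpoint at rate $\lambda$. Let $T(v)$ be the time at which $v$ is infected; these times are almost surely distinct. The \emph{infection curve} is $I(t) := |\cascade(t)|$, with $\cascade(t) := \emptyset$ for $t < 0$.

We also use the standard construction of this process by first passage percolation \cite{ADH17}. Give the edges i.i.d.\ $\mathrm{Exp}(\lambda)$ weights $F(e)$, and let $T(v)$ be the least weight of a path from the source to $v$. Each edge then fires $F(e)$ time units after its first endpoint is infected, which by memorylessness is the chain above.

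\paragraph{Estimating high-degree vertices.}
We observe the traces $\mathbf{T}_i = (T_i(v))_{v \in V}$, $1 \le i \le K$, of $K$ independent cascades on an unknown graph $G$. Their sources $v_0 = (v_{0,1}, \ldots, v_{0,K})$ are arbitrary, and their joint law is denoted by $\p_{G,v_0}$. The class of graphs is that of \cite{MS24}.

\begin{definition}
The class $\cG(n,m,d,D)$ consists of the connected $n$-vertex graphs $G$ in which the set $\highdeg(G) := \{v : \deg(v) \ge D\}$ has at most $m$ elements, and every vertex outside this set has degree at most $d$. We call the two kinds of vertices \emph{high-degree} and \emph{low-degree}.
\end{definition}

\begin{assumption}
Throughout, $m$ and $\alpha \in (0,1)$ are fixed, $D = n^\alpha$, and $d = n^{o(1)}$.
\end{assumption}

\begin{theorem}
\label{thm:main}
Let $\alpha \in (3/4, 1)$ and $K \ge 4$. There is an estimator $\HDestimate$ such that, for every $G \in \cG(n,m,d,D)$ and every choice of sources $v_0$,
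\[
\p_{G,v_0}\left( \HDestimate(\mathbf{T}_1, \ldots, \mathbf{T}_K) = \highdeg(G) \right) = 1 - o(1).
\]
\end{theorem}

The main theorem of \cite{MS24} has the same conclusion under the hypothesis $K > 1/(\alpha - 3/4)$. That hypothesis forces $K > 4$, so Theorem \ref{thm:main} contains it.

\begin{theorem}
\label{thm:impossibility}
Fix $\alpha \in (0,1/2)$ and $\epsilon > 0$. Let $d \ge \log^2 n$ and
\begin{equation}
\label{eq:K}
K \le (1 - 2\alpha - \epsilon) \frac{\log n}{\log \log n}.
\end{equation}
There are sources $v_0$ and a distribution $\mu$ on trees in $\cG(n,1,d,D)$ such that, when $G \sim \mu$, every estimator $\HD$ satisfies $\HD(\mathbf{T}_1, \ldots, \mathbf{T}_K) = \highdeg(G)$ with probability $o(1)$.
\end{theorem}

In \cite{MS24} this is proved with the right side of \eqref{eq:K} divided by $5$.

\subsection{Discussion and future work}

\begin{itemize}
\item \textbf{Smaller degrees.} Our proof does not cover the full range $\alpha > 1/2$ of \cite{BMS25}. A local form of its first lemma reaches $\alpha > 2/3$ (Remark \ref{rem:local}). It would be interesting to have an equally short proof for the remaining range.
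\item \textbf{The factor $\log \log n$.} In Theorem \ref{thm:impossibility}, this factor appears only because the infection times in a binary tree are spread over an interval of length of order $\log n$. We do not know whether it can be removed for trees.
\end{itemize}

\section{Technical overview}

\subsection{Estimating high-degree vertices when $\alpha > 3/4$}

New infections occur at rate $\lambda \, \cut(\cascade(t))$. Let $b(v)$ be the number of neighbors of $v$ infected before $v$. When $v$ is infected, $b(v)$ edges leave the cut and $\deg(v) - b(v)$ edges enter it, so the rate jumps by
\begin{equation}
\label{eq:jump}
J(v) := \lambda \left( \deg(v) - 2 b(v) \right).
\end{equation}
The estimator of \cite{MS24} looks for large jumps.

\begin{algorithm}[Second difference thresholding]
\label{alg}
The input is $K$ traces and parameters $\delta, \tau > 0$.
\begin{enumerate}
\item In each trace, and for each vertex $v$, compute
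\[
\hatdeg(v) := \frac{I(T(v) + \delta) - 2 I(T(v)) + I(T(v) - \delta)}{\delta}.
\]
\item Output the set of vertices $v$ for which $\hatdeg(v) \ge \tau$ in every trace.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thm:alg}
Let $\alpha \in (3/4,1)$ and fix $\beta$ with $1/4 < \beta < \alpha - 1/2$. Set
\[
\delta = n^{-\beta}, \qquad \tau = \frac{D}{\log n}, \qquad K = 4.
\]
For every $G \in \cG(n,m,d,D)$ and all sources, Algorithm \ref{alg} outputs $\highdeg(G)$ with probability $1 - o(1)$.
\end{theorem}

Theorem \ref{thm:main} follows by running the algorithm on the first four traces. As in \cite{MS24}, the estimator needs no knowledge of $\lambda$, $m$ or $d$.

The choice of $\delta$ comes from two errors, which we describe up to factors $n^{o(1)}$. Replacing $I$ by its integrated rate changes $\hatdeg(v)$ by at most $\sqrt n / \delta$. The low-degree vertices infected within time $\delta$ of $v$ contribute at most $n \delta$. Both errors equal $n^{3/4}$ at $\delta = n^{-1/4}$, so larger jumps are visible. A low-degree vertex can then pass the test only if it is infected within time $\delta$ of a high-degree vertex. This has probability at most about $\delta$ in each trace, and $n \delta^4 \to 0$ when $\beta > 1/4$.

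\subsection{Impossibility of estimation when $\alpha \in (0,1/2)$}

We attach about $n/2$ leaves to random vertices of a binary tree, with a small bias toward one hidden vertex $v$. Given the infection times in the binary tree, the leaves provide i.i.d.\ samples from a mixture of shifted exponential laws. The visibility of $v$ is governed by the $\chi^2$ divergence between its component and the unbiased mixture. For a given $v$ this divergence is awkward to bound. Its average over $v$, however, is at most the integral of the upper envelope of the components, which is of size $(O(\log n))^K$.

\section{Preliminaries: Three facts about one cascade}
\label{sec:preliminaries}

In this section and the next, the parameters are those of Theorem \ref{thm:alg}, and $G \in \cG(n,m,d,D)$. Define the integrated rate
\[
\Lambda(t) := \lambda \int_{-\infty}^t \cut(\cascade(s)) \, ds, \qquad t \in \R.
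\]
We use Kolmogorov's inequality in the following form. If $S_k$ is the sum of the first $k$ terms of an i.i.d.\ sequence with mean $1$ and variance $1$, then $\p(\max_{k \le n} |S_k - k| \ge x) \le n/x^2$ for all $x > 0$.

\begin{lemma}
\label{lemma:kolmogorov}
The event $\cA := \{ |I(t) - \Lambda(t)| \le \sqrt n \log n \text{ for all } t \in \R \}$ has probability $1 - o(1)$.
\end{lemma}

\begin{proof}
Let $0 = t_1 < \cdots < t_n$ be the infection times in increasing order. For $k < n$, given the history up to $t_k$, the gap $t_{k+1} - t_k$ is exponential with rate $\lambda \, \cut(\cascade(t_k))$, which is positive because $G$ is connected. Hence the increments
\[
\Lambda(t_{k+1}) - \Lambda(t_k) = \lambda \, \cut(\cascade(t_k)) \, (t_{k+1} - t_k), \qquad 1 \le k < n,
\]
are i.i.d.\ $\mathrm{Exp}(1)$. Their partial sums are $S_k := \Lambda(t_{k+1})$, with $S_0 = 0$. For $t_k \le t < t_{k+1}$ we have $I(t) = k$ and $S_{k-1} \le \Lambda(t) \le S_k$. Both functions vanish for $t < 0$ and are constant for $t \ge t_n$. Thus $\sup_t |I(t) - \Lambda(t)| \le 1 + \max_{k < n} |S_k - k|$, and Kolmogorov's inequality gives $\p(\cA^c) = O(1/\log^2 n)$.
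\end{proof}

A cut has at most $|E| \le (d+m)n$ edges, and $\beta > 1/4$. So on $\cA$, every window of length $\delta$ contains few infections:
\begin{equation}
\label{eq:window}
I(t + \delta) - I(t) \le \lambda (d+m) n \delta + 2 \sqrt n \log n \le n^{3/4} \qquad \text{for all } t \in \R.
\end{equation}
It follows that a high-degree vertex is infected before most of its neighbors.

\begin{lemma}
\label{lemma:jumps}
With probability $1 - o(1)$, every $v \in \highdeg(G)$ satisfies $J(v) \ge \lambda D / 2$.
\end{lemma}

\begin{proof}
Fix $v \in \highdeg(G)$. Let $k := \lceil D/8 \rceil$, and let $\sigma$ be the stopping time at which $k$ neighbors of $v$ have been infected. From then on, $v$ is infected at rate at least $\lambda k$ for as long as it is susceptible. Hence $\p(T(v) > \sigma + \delta) \le e^{-\lambda k \delta} = o(1)$. If $T(v) \le \sigma + \delta$ and $\cA$ holds, then \eqref{eq:window} gives $b(v) \le k + n^{3/4} \le D/4$, and so $J(v) \ge \lambda D/2$. A union bound over at most $m$ vertices finishes the proof.
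\end{proof}

The last fact is that a low-degree vertex is rarely infected close to any other given vertex, whatever the degree of the latter.

\begin{lemma}
\label{lemma:separation}
For distinct vertices $u$ and $v$, we have $\p(|T(u) - T(v)| \le \delta) \le 3 \lambda \delta \deg(u)$.
\end{lemma}

\begin{proof}
Let $T'(x) \in [0, \infty]$ be the least weight of a path from the source to $x$ that avoids $u$. These variables are independent of the weights of the edges at $u$. Suppose that $|T(u) - T(v)| \le \delta$, and consider a lightest path from the source to $v$. If it visits $u$, then it leaves $u$ along an edge $ux$ with $F(ux) \le \delta$. If it does not, then $T(v) = T'(v)$ and $u$ is not the source, so $T(u) = T'(x) + F(ux)$ for the neighbor $x$ that precedes $u$ on a lightest path to $u$. In either case, some neighbor $x$ of $u$ satisfies
\[
F(ux) \le \delta \qquad \text{or} \qquad \left| F(ux) - \left( T'(v) - T'(x) \right) \right| \le \delta,
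\]
with $T'(v)$ and $T'(x)$ finite in the second alternative. Given $T'$, this confines $F(ux)$ to a set of length at most $3\delta$. The density of $F(ux)$ is at most $\lambda$, so a union bound over $x$ proves the claim.
\end{proof}

\section{Analysis of Algorithm \ref{alg}: Proof of Theorem \ref{thm:alg}}

Let $\varphi(s) := (1 - |s|/\delta)_+$ be the tent of height $1$ on $[-\delta, \delta]$. The following deterministic statement describes what the algorithm computes.

\begin{lemma}
\label{lemma:tent}
On the event $\cA$, every vertex $v$ satisfies
\[
\Big| \hatdeg(v) - \sum_{w \in \highdeg(G)} J(w) \, \varphi(T(v) - T(w)) \Big| < \tau.
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
With probability $1 - o(1)$, the conclusions of Lemmas \ref{lemma:kolmogorov} and \ref{lemma:jumps} hold in all four traces. Suppose that they do. Then every term of the sum in Lemma \ref{lemma:tent} is nonnegative. If $v$ is high-degree, keeping only the term $w = v$ gives $\hatdeg(v) \ge \lambda D/2 - \tau \ge \tau$ in every trace. So $v$ is in the output.

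If a low-degree vertex $u$ is in the output, then its sum is nonzero in every trace. Hence, in every trace, $u$ is infected within time $\delta$ of some high-degree vertex. By Lemma \ref{lemma:separation}, the independence of the traces and a union bound, the probability that this last event occurs for some low-degree $u$ is at most
\[
n \, (3 \lambda \delta d m)^4 = n^{1 - 4\beta + o(1)} = o(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:tent}]
The rate $\lambda \, \cut(\cascade(t))$ is the sum of the jumps $J(w)$ with $T(w) \le t$. Integrating gives $\Lambda(t) = \sum_{w \in V} J(w) \, (t - T(w))_+$. Since $(s + \delta)_+ - 2 s_+ + (s - \delta)_+ = \delta \varphi(s)$, we obtain the identity
\[
\frac{\Lambda(t + \delta) - 2 \Lambda(t) + \Lambda(t - \delta)}{\delta} = \sum_{w \in V} J(w) \, \varphi(t - T(w)).
\]
Take $t = T(v)$. On $\cA$, the left side is within $4 \sqrt n \log n / \delta$ of $\hatdeg(v)$. On the right side, at most $2 n^{3/4}$ terms are nonzero by \eqref{eq:window}, and each low-degree term has absolute value at most $\lambda d$. The total error is therefore at most
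\[
4 n^{1/2 + \beta} \log n + 2 \lambda d n^{3/4}.
\]
This is less than $\tau = n^\alpha / \log n$, because $1/2 + \beta < \alpha$ and $3/4 < \alpha$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The next remark is not needed for it.

\begin{remark}[Other window lengths]
\label{rem:local}
We used Lemma \ref{lemma:kolmogorov} only to bound increments of $I - \Lambda$ over windows of length $\delta$. A local bound on these increments shows that Algorithm \ref{alg}, with the same $\tau$, succeeds whenever $1 - \alpha < \beta < 2\alpha - 1$ and $K > 1/\beta$ is fixed. This allows every $\alpha > 2/3$. For $\alpha > 3/4$ it includes the choice $\beta = \alpha - 1/4$ made in \cite{MS24}.

To see this, let $\Pi$ be a rate-one Poisson process whose first arrivals are $S_1, \ldots, S_{n-1}$. Then $I(t) = 1 + \Pi(\Lambda(t))$ for $t \ge 0$. The function $\Lambda$ grows by at most $L := \lambda (d+m) n \delta = n^{1 - \beta + o(1)}$ in any window, and it stays below $2n$ with probability $1 - o(1)$. Consider the $O(n^2)$ intervals in $[0, 2n]$ with integer endpoints and length at most $L + 2$. By a Chernoff bound and a union bound, with probability $1 - o(1)$ the number of arrivals in each of them is within $\sqrt L \log n$ of its length. After rounding endpoints, every increment of $I - \Lambda$ over a window is at most $2 \sqrt L \log n$ in absolute value.

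Use this event in place of $\cA$. The bound in \eqref{eq:window} becomes $2L = o(D)$, and $D \delta \to \infty$, so Lemma \ref{lemma:jumps} still holds. The error in Lemma \ref{lemma:tent} becomes $4 \sqrt L \log n / \delta + 4 \lambda d L$, which is $o(\tau)$ because $(1 + \beta)/2 < \alpha$ and $1 - \beta < \alpha$. The final union bound is $n (3 \lambda \delta d m)^K = o(1)$.
\end{remark}

\section{Lower bounds for $\alpha \in (0,1/2)$: Proof of Theorem \ref{thm:impossibility}}

Let $N := \lceil n/2 \rceil$, $M := n - N$ and $p := 2D/M$. Let $H$ be a rooted binary tree on $N$ vertices with depth at most $\log_2 N$. Its root is the source of every cascade. For $v \in H$, define a random tree $G \sim \mu_v$ by attaching $M$ labeled leaves to $H$ independently. Each leaf attaches to $v$ with probability $p$, and otherwise to a uniform vertex of $H$. Define $\mu_\emptyset$ in the same way with $p$ replaced by $0$. Let $P_v$ and $P_\emptyset$ be the resulting laws of the $K$ traces.

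\begin{lemma}
\label{lemma:tv}
We have
\[
\frac1N \sum_{v \in H} \TV(P_v, P_\emptyset) \le \left( \frac{2 D^2}{M} (1 + 4 \log n)^K \right)^{1/2}.
\]
\end{lemma}

Again we first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:impossibility}]
Draw $v$ uniformly from $H$, and then draw $G \sim \mu_v$. Under \eqref{eq:K} we have $(1 + 4 \log n)^K \le n^{1 - 2\alpha - \epsilon + o(1)}$, so Lemma \ref{lemma:tv} shows that every estimator satisfies
\[
\p(\HD = \{v\}) \le \frac1N \sum_{w \in H} \Big( P_\emptyset(\HD = \{w\}) + \TV(P_w, P_\emptyset) \Big) \le \frac1N + n^{-\epsilon/2 + o(1)} = o(1).
\]
Let $\cE$ be the event that $\deg(v) \ge D$ and all other degrees are at most $d$. The degree of $v$ dominates a binomial variable with mean $2D$, so it is less than $D$ with probability at most $2/D$ by Chebyshev's inequality. Any other vertex of $H$ receives at least $k := \lceil \log n \rceil$ leaves with probability at most $\binom{M}{k} N^{-k} \le 1/k! = o(1/n)$. Since $k + 3 \le d$, we conclude that $\p(\cE) = 1 - o(1)$.

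Let $\mu$ be the law of $G$ given $\cE$. On $\cE$, the tree $G$ lies in $\cG(n,1,d,D)$ and $\highdeg(G) = \{v\}$. The probability of success under $\mu$ is thus at most $\p(\HD = \{v\}) / \p(\cE) = o(1)$.
\end{proof}

For probability densities $f$ and $g$, write $\chi^2(g \| f) := \int (g - f)^2 / f$. Pinsker's inequality, the additivity of relative entropy, and the bound $\mathrm{KL} \le \chi^2$ give the standard estimate \cite[Section 2.4]{Tsy09}
\begin{equation}
\label{eq:pinsker}
\TV\left( g^{\otimes M}, f^{\otimes M} \right)^2 \le \frac M2 \, \chi^2(g \| f).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:tv}]
The added leaves do not affect the infection times in $H$, so these times have the same law under $P_\emptyset$ and under each $P_v$. Condition on them, and let $R_i := \max_{w \in H} T_i(w)$. The $K$ infection times of a leaf attached to $w$ have density
\[
f_w(t_1, \ldots, t_K) := \prod_{i=1}^K \lambda e^{-\lambda (t_i - T_i(w))} \mathbf{1}(t_i \ge T_i(w)).
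\]
The $M$ leaves therefore give i.i.d.\ vectors, with density $f := \frac1N \sum_{w \in H} f_w$ under $P_\emptyset$ and density $g_v := (1 - p) f + p f_v$ under $P_v$. Note that $\chi^2(g_v \| f) = p^2 \chi^2(f_v \| f) \le p^2 \int f_v^2 / f$. Wherever $f > 0$,
\[
\frac1N \sum_{v \in H} \frac{f_v^2}{f} = \frac{\sum_v f_v^2}{\sum_v f_v} \le \max_{v \in H} f_v \le \prod_{i=1}^K \lambda e^{-\lambda (t_i - R_i)_+} \mathbf{1}(t_i \ge 0),
\]
and the right side integrates to $\prod_i (1 + \lambda R_i)$.

The distance $\TV(P_v, P_\emptyset)$ is the expectation of the conditional distance $\TV(g_v^{\otimes M}, f^{\otimes M})$. By Jensen's inequality, \eqref{eq:pinsker} and the independence of the cascades on $H$,
\[
\Big( \frac1N \sum_{v \in H} \TV(P_v, P_\emptyset) \Big)^2 \le \frac M2 \, \E \Big[ \frac1N \sum_{v \in H} \chi^2(g_v \| f) \Big] \le \frac{M p^2}{2} \left( 1 + \lambda \E R_1 \right)^K.
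\]
Here $M p^2 / 2 = 2 D^2 / M$. Finally, for $w \in H$ the variable $\lambda T_1(w)$ is a sum of at most $\log_2 N$ independent $\mathrm{Exp}(1)$ variables, so $\E e^{\lambda T_1(w)/2} \le 2^{\log_2 N} = N$. Hence $e^{\lambda \E R_1 / 2} \le \sum_{w \in H} \E e^{\lambda T_1(w)/2} \le N^2$, which gives $\lambda \E R_1 \le 4 \log n$.
\end{proof}

\end{document}
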